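\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Independent sets in powers of odd cycles, and box packings in the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m$ and $d$ be integers, with $m$ odd and $d\geq 3$. Write $C_m^d$ for the $d$th strong power of the cycle of length $m$. An independent set in $C_m^d$ is the same thing as a packing of $2\times\cdots\times2$ cubes in the torus $\Z_m^d$. The largest size $\alpha(C_m^d)$ of such a set was found by Baumert et al.\ in 1971 when $m\equiv1$ or $3\bmod 2^d$.

Let $a$ be the remainder when $m-1$ is divided by $2^d$. We prove that if $a\leq 2^{d-1}$ and $m$ is large in terms of $d$, then
\[
\alpha(C_m^d)\leq (m^d-m^{d-1}-am^{d-2})/2^d.
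\]
This bound is attained whenever it is an integer, and is always within $O(m^{d-3})$ of the truth. So we determine $\alpha(C_m^d)$ for large $m$ in $2^{\lfloor d/2\rfloor-1}$ further residue classes, in every dimension. The case $d=3$ proves a conjecture of Bohman, Holzman and Natarajan for all large $m$. The results extend to boxes with arbitrary side lengths.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $m$, $d$ and $k_1,\ldots,k_d$ be integers, all at least $2$. We call the elements of the torus $\Z_m^d$ \emph{cells}. A \emph{box} is a translate of $\prod_{i=1}^d\{0,1,\ldots,k_i-1\}$, and a \emph{packing} is a set of disjoint boxes. A cell that lies in no box of a packing is a \emph{hole}. How few holes can a packing have?

The best known case has $m$ odd and $k_1=\cdots=k_d=2$. Two boxes then overlap exactly when their corners are equal or adjacent in $C_m^d$, the $d$th strong power of the $m$-cycle. So the fewest holes possible is $m^d-2^d\alpha(C_m^d)$, where $\alpha$ is the independence number. The growth rate of $\alpha(C_m^d)$ with $d$ is the Shannon capacity of $C_m$~\cite{Shannon}. Lov\'asz~\cite{Lovasz} found this capacity for $m=5$, and it is unknown for all larger odd $m$. In this paper $d$ is fixed and $m$ is large.

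The problem is solved when $d=2$; see Baumert, McEliece, Rodemich, Rumsey, Stanley and Taylor~\cite{Baumert} and Hales~\cite{Hales} for cycles, and Badalyan and Markosyan~\cite{Badalyan} for general rectangles. Baumert et al.\ also found $\alpha(C_m^d)$ for every $d$ when $m\equiv1$ or $3\bmod 2^d$. In the first of these cases there are exactly $m^{d-1}$ holes, and Bohman, Holzman and Natarajan~\cite{BHN09} classified the optimal packings. For general odd $m$, Bohman~\cite{Bohman} proved that
\begin{equation}
\label{eqn:Bohman}
\alpha(C_m^d)=(m^d-m^{d-1})/2^d+O(m^{d-2}),
\end{equation}
and deduced his limit theorem for the Shannon capacities of odd cycles. For $d=3$, Bohman, Holzman and Natarajan~\cite{BHN13} conjectured that
\begin{equation}
\label{eqn:BHN}
\alpha(C_m^3)=(m^3-m^2-4m)/8\quad\text{when }m\equiv5\bmod 8.
\end{equation}
They proved this when $m$ is prime, and to within $2$ in general. Recent work has concentrated on constructions; see~\cite{BPZ,Itty} for example.

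Blackburn and Etzion~\cite{BlackburnEtzion} solved a related problem in two dimensions, on the rectangle packings that arise from clash-free permutations. They showed that an extremal packing is woven from two families of threads, and that the way the threads cross forces a divisibility condition. We take this idea as our starting point. We develop a form of it that tolerates defects, and apply it to the two-dimensional slices of a packing in any dimension. The divisibility conditions from different slices turn out to multiply, and we obtain the following theorem.

\begin{theorem}
\label{thm:main}
Let $d\geq3$ be fixed, and let $m$ be a sufficiently large odd integer. Let $a$ be the remainder when $m-1$ is divided by $2^d$, and define
\[
N=(m^d-m^{d-1}-am^{d-2})/2^d.
\]
\begin{itemize}
\item If $a\leq2^{d-1}$ and $N$ is an integer, then $\alpha(C_m^d)=N$.
\item If $a\leq 2^{d-1}$, then $N-O(m^{d-3})\leq\alpha(C_m^d)\leq N$.
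\item If $a>2^{d-1}$, then
\[
N-O(m^{d-3})\leq\alpha(C_m^d)\leq\big(m^d-m^{d-1}-(2^d-a)m^{d-2}\big)/2^d.
\]
\end{itemize}
\end{theorem}

Since $m^2-m-a\equiv a^2\bmod 2^d$, the number $N$ is an integer if and only if $2^{\lceil d/2\rceil}$ divides $a$. So the first statement covers $2^{\lfloor d/2\rfloor-1}$ residue classes besides the two in~\cite{Baumert}. Taking $d=3$ and $a=4$ gives:

\begin{corollary}
The conjecture~\eqref{eqn:BHN} holds for all but finitely many $m$.
\end{corollary}

In dimension $4$, Theorem~\ref{thm:main} shows for example that $\alpha(C_m^4)=(m^4-m^3-8m^2)/16$ for all large $m\equiv 9\bmod16$. The second statement of the theorem gives the next term of~\eqref{eqn:Bohman} for more than half of the odd residue classes. As far as we know, this term was previously available only for $a\in\{0,2,4\}$.

We do not determine the next term when $a>2^{d-1}$, and in particular the case $d=3$, $m\equiv7\bmod 8$ remains open. Our proof also gives no explicit value for how large $m$ must be.

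Theorem~\ref{thm:main} is a special case of a theorem on general boxes.

\begin{theorem}
\label{thm:boxes}
Let $d\geq3$ and $k_1,\ldots,k_d\geq2$ be fixed. Write $V=k_1\cdots k_d$ and $k=\max_i k_i$. Let $m$ be sufficiently large, with $m\equiv1\bmod k_i$ for all $i$, and let $a$ be the remainder when $m-1$ is divided by $V$. Let $H$ be the least number of holes in a packing of $\Z_m^d$. Then
\[
m^{d-1}+\min\left\{a,\frac{V-a}{k-1}\right\}m^{d-2}\leq H\leq\frac{m^d}{m-a}.
\]
If $a\leq V/k$, and $a$ is divisible by both $k_1\cdots k_r$ and $k_{r+1}\cdots k_d$ for some $r$ with $1\leq r<d$, then $H=m^{d-1}+am^{d-2}$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, set $k_i=2$ and $r=\lfloor d/2\rfloor$, and note that $m^d/(m-a)=m^{d-1}+am^{d-2}+O(m^{d-3})$. The upper bounds on $H$ come from the methods of~\cite{Baumert}, so the new content is the lower bound.

In Section~\ref{sec:rectangles} we attach two integer slopes to any rectangle packing with few holes, and show that their product controls the number of holes. In Section~\ref{sec:boxes} we compare the slopes of the slices of a box packing, and prove the lower bound on $H$; see Theorem~\ref{thm:lower}. Section~\ref{sec:construction} gives the constructions, which complete the proof of Theorem~\ref{thm:boxes}. Section~\ref{sec:more} shows that in every nearly optimal packing the holes cluster around a hyperplane of the kind used in these constructions.

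\section{The structure of dense rectangle packings}
\label{sec:rectangles}

Throughout the paper $m$ is large and $m\equiv1\bmod k_i$ for all $i$. Implied constants may depend on the box. We write $\|x\|$ for the distance from $x$ to the nearest multiple of $m$.

In this section we fix a packing of $\Z_m^2$ by rectangles of width $k_1$ and height $k_2$, where $k_1,k_2\leq k$. The number of holes in a row is $1$ modulo $k_1$, so every row contains a hole, as does every column. Write $m+e$ for the number of holes, and assume that $e\leq\sqrt m$. A row or column is \emph{good} if it contains exactly one hole, and \emph{bad} otherwise. There are at most $e$ bad rows and they contain at most $2e$ holes, and the same holds for columns. A hole is \emph{regular} if its row and its column are both good.

Unroll the packing to a periodic packing of $\Z^2$. If the cell $(x,y)$ lies in a rectangle with lower left cell $(x',y')$, define its \emph{phases} by $p(x,y)=x'\bmod k_1$ and $q(x,y)=y'\bmod k_2$. If $(x,y)$ is a hole, set $p(x,y)=x\bmod k_1$ and $q(x,y)=y\bmod k_2$.

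\begin{lemma}
\label{lem:phases}
The differences $p(x+1,y)-p(x,y)$ and $q(x,y+1)-q(x,y)$ are $1$ when $(x,y)$ is a hole, and $0$ otherwise. For every $(x,y)$, either $p(x,y)=p(x,y-1)$ or $q(x,y)=q(x-1,y)$.
\end{lemma}
\begin{proof}
We have $p(x,y)\equiv x$ unless $(x-1,y)$ and $(x,y)$ lie in the same rectangle, and similarly for $q$. The first statement follows. Suppose that $p(x,y)\neq p(x,y-1)$. Then $p(x,y')\not\equiv x$ for some $y'\in\{y-1,y\}$, so $(x-1,y')$ and $(x,y')$ lie in the same rectangle. Hence $q(x-1,y')=q(x,y')$. If $y'=y-1$, the first statement carries this equality up to row $y$.
\end{proof}

We now lift the phases to integer height functions, a standard device for tilings~\cite{Thurston}. The level sets of these functions will take the place of the threads in~\cite{BlackburnEtzion}. We need the following theorem of Tutte~\cite{Tutte}: every $\Z_n$-flow on a finite directed graph is the reduction modulo $n$ of an integer flow whose values are less than $n$ in absolute value.

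\begin{lemma}
\label{lem:heights}
There are functions $u,v:\Z^2\rightarrow\Z$ with $u\equiv p\bmod k_1$ and $v\equiv q\bmod k_2$, with the following properties. The values of $u$ at adjacent cells differ by less than $k_1$, and those of $v$ by less than $k_2$. There are integers $\nu$ and $\mu$, divisible by $k_1$ and $k_2$ respectively, such that
\begin{align*}
u(x+m,y)&=u(x,y)+1,&u(x,y+m)&=u(x,y)-\nu,\\
v(x,y+m)&=v(x,y)+1,&v(x+m,y)&=v(x,y)-\mu.
\end{align*}
\end{lemma}
\begin{proof}
The differences of $p$ between adjacent cells are periodic, and sum to zero around each $2\times2$ block of cells. So they form a $\Z_{k_1}$-flow on the dual of the toroidal grid graph. Lift this flow using Tutte's theorem.

Choose a good row, and consider the difference between its hole and the next cell to the right. The lifted value is $1$ or $1-k_1$. In the second case, orient all edges so that the flow is non-negative, take a directed cycle of edges with positive flow through the edge in question, and subtract $k_1$ around this cycle. The result is another lift of the same kind, in which the value is $1$.

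The lifted differences sum to zero around each block, so they are the differences of a function $u\equiv p$ on $\Z^2$. They are periodic, so $u(x+m,y)-u(x,y)$ and $u(x,y+m)-u(x,y)$ are constants. Our good row shows that the first constant is $1$. The second is divisible by $k_1$, since $p(x,y+m)=p(x,y)$. The function $v$ is constructed in the same way.
\end{proof}

Fix such functions $u$ and $v$, and call $\nu$ and $\mu$ the \emph{slopes} of the packing. Define
\[
s(x,y)=u(x+1,y)-u(x,y)\quad\text{and}\quad t(x,y)=v(x,y+1)-v(x,y).
\]
These periodic functions vanish except at holes, where $s\in\{1,1-k_1\}$ and $t\in\{1,1-k_2\}$. The sum of $s$ along any row of the torus is $1$, as is the sum of $t$ along any column. Hence
\begin{equation}
\label{eqn:sums}
\sum_{\text{holes}}(1-s)=\sum_{\text{holes}}(1-t)=e.
\end{equation}

\begin{lemma}
\label{lem:index}
Define $\gamma=m-1+\nu\mu$. Then
\begin{equation}
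\label{eqn:index}
-(k-1)e\leq\gamma\leq e.
\end{equation}
Moreover, there are functions $f,g:\Z\rightarrow\Z$, each with total variation at most $ke$ on any interval of length $m$, such that
\begin{align}
u+\nu v&=x+f(x)&&\text{at every hole $(x,y)$ in a good column,}\label{eqn:f}\\
v+\mu u&=y+g(y)&&\text{at every hole $(x,y)$ in a good row.}\label{eqn:g}
\end{align}
If the hole in row $y$ is regular, then $g(y+1)=g(y)$.
\end{lemma}
\begin{proof}
Define
\[
F(x)=\nu v(x,y_0)+\sum_{y=y_0}^{y_0+m-1}u(x,y)t(x,y).
\]
Increasing $y_0$ by $1$ adds $\nu t(x,y_0)$ to the first term and subtracts the same amount from the sum, so $F$ does not depend on $y_0$. If column $x$ is good, taking $(x,y_0)$ to be a hole shows that~\eqref{eqn:f} holds with $f(x)=F(x)-x$.

Fix $x$, and write $u_y=u(x+1,y)$ and $b_y=v(x+1,y)-v(x,y)$. By the second statement of Lemma~\ref{lem:phases}, either $u_{y+1}=u_y$ or $b_{y+1}=0$. So
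\begin{align*}
u(x+1,y)t(x+1,y)-u(x,y)t(x,y)&=s(x,y)t(x,y)+u_y(b_{y+1}-b_y)\\
&=s(x,y)t(x,y)+u_{y+1}b_{y+1}-u_yb_y.
\end{align*}
When we sum over $y$, the last two terms telescope to $-\nu b_{y_0}$. This cancels the change in the first term of $F$. Hence $F(x+1)-F(x)$ is the sum of $st$ over the holes of column $x$, and $f(x+1)-f(x)$ is the sum of $(s-1)t$ over these holes. The bound on the variation of $f$ now follows from~\eqref{eqn:sums}. The function $g$ is defined symmetrically, and $g(y+1)-g(y)$ is the sum of $(t-1)s$ over the holes of row $y$. This sum vanishes when the row has a regular hole.

Lemma~\ref{lem:heights} gives $F(x+m)-F(x)=1-\nu\mu$. So $\sum_{\text{holes}}st=1-\nu\mu$, and
\[
\sum_{\text{holes}}(1-s)(1-t)=(m+e)-2m+(1-\nu\mu)=e-\gamma.
\]
Since $1-s\geq0$ and $0\leq1-t\leq k$, this sum lies between $0$ and $ke$ by~\eqref{eqn:sums}. This proves~\eqref{eqn:index}.
\end{proof}

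In particular $m/2\leq|\nu\mu|\leq2m$, and so $2\leq|\nu|,|\mu|\leq m$. We will use the identity
\begin{equation}
\label{eqn:eliminate}
(m-\gamma)u-(x-\nu y)=(u+\nu v-x)-\nu(v+\mu u-y),
\end{equation}
which holds at every cell. At a regular hole its right hand side is $f(x)-\nu g(y)$. The next two lemmas explain the word slope. Both have symmetric versions, with rows and columns exchanged and $\mu$ in place of $\nu$.

\begin{lemma}
\label{lem:linear}
If $(x,y)$ and $(x',y')$ are holes in good rows, then
\[
\|(x-x')-\nu(y-y')\|=O\big((e+1)^2|\nu|\big).
\]
\end{lemma}
\begin{proof}
We work in the square $\{0,\ldots,m-1\}^2$. The \emph{oscillation} of a function on a set is its maximum minus its minimum.

By~\eqref{eqn:eliminate}, the oscillation of $u$ on the regular holes is $O(|\nu|)$. All but $O(e)$ rows contain a regular hole, and $u$ has oscillation at most $1$ on each such row. Since $u$ changes by less than $k$ between adjacent cells, its oscillation on the whole square is $O(e+|\nu|)$.

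The oscillation of $v$ on a good column is at most $1$. So~\eqref{eqn:f} shows that $u+\nu v-x$ has oscillation $O(e+|\nu|)$ on the union of the good columns. Every cell is within $e$ horizontal steps of a good column, and each step changes this function by $O(|\nu|)$. Hence its oscillation on the square is $O((e+1)|\nu|)$.

By~\eqref{eqn:g}, the right hand side of~\eqref{eqn:eliminate} therefore has oscillation $O((e+1)|\nu|)$ on the holes in good rows. The oscillation of $\gamma u$ is $O(e(e+|\nu|))$. So $mu-(x-\nu y)$ has oscillation $O((e+1)^2|\nu|)$ on these holes, as required.
\end{proof}

\begin{lemma}
\label{lem:step}
Suppose that $|\nu|\leq m/2$, and that rows $y$ and $y+1$ have regular holes. Let $(x_0,y)$ be a hole. Then there is a hole $(x_1,y+1)$ with $x_1=x_0+\nu+O(e)$, such that $p(x,y)\neq p(x,y+1)$ if and only if $x$ is congruent modulo $m$ to an integer in $(\min\{x_0,x_1\},\max\{x_0,x_1\}]$.
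\end{lemma}
\begin{proof}
Along row $y+1$ of $\Z^2$, the function $u$ increases by $1$ at each hole and is otherwise constant. So there is a unique hole $(x_1,y+1)$ at which $u$ equals $u_0=u(x_0,y)$. Since $g(y+1)=g(y)$, applying~\eqref{eqn:eliminate} to both holes gives
\[
x_1-x_0-\nu=f(x_0)-f(x_1)=O\big(e(1+|x_1-x_0|/m)\big).
\]
Hence $x_1-x_0=\nu+O(e)$, and in particular $|x_1-x_0|<m$. The last statement follows because $u(x,y)=u_0+\lceil(x-x_0)/m\rceil$ and $u(x,y+1)=u_0+\lceil(x-x_1)/m\rceil$.
\end{proof}

When $e=0$ these lemmas show that $m=|\nu\mu|+1$, and that the holes form the graph of a permutation $y\mapsto\nu y+b$ of $\Z_m$. This is an extremal $(|\mu|,|\nu|)$-clash-free permutation in the sense of~\cite{BlackburnEtzion}.

The final lemma of this section allows us to recognise the slope from a small proportion of the holes. Fix a constant $\theta$ with $0<\theta\leq1/3$, and set $\eta=\theta/20$. We say that a rectangle packing is \emph{dense} if $e\leq m^\eta$. The bound in Lemma~\ref{lem:linear} is then at most $m^{3\eta}|\nu|$.

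\begin{lemma}
\label{lem:unique}
Let $\sigma$ and $b$ be integers, with $|\sigma|\leq m^{1-\theta}$. Suppose that the packing is dense, and that at least $m^{1-2\eta}$ good rows have a hole $(x,y)$ satisfying $\|x-\sigma y-b\|\leq m^{1-\theta+4\eta}$. Then $\nu=\sigma$.
\end{lemma}
\begin{proof}
If $w$ is a non-zero integer with $|w|\leq R\leq m$, then $\|wz-b'\|\leq R$ has $O(R)$ solutions $z\in\Z_m$ for any $b'$. Indeed, as $z$ runs from $0$ to $m-1$ the integers $wz$ meet $O(|w|)$ of the relevant intervals of length $2R$, and each interval contains $O(R/|w|)$ of them. We apply this with $R=O(m^{1-7\eta})$.

Suppose that $|\nu|\leq m^{1-\theta/2}$. By Lemma~\ref{lem:linear}, the given holes satisfy $\|(\nu-\sigma)y-b'\|=O(m^{1-7\eta})$ for some constant $b'$. They have at least $m^{1-2\eta}$ different values of $y$, so $\nu=\sigma$.

Now suppose that $|\nu|>m^{1-\theta/2}$, so $|\mu|\leq2m^{\theta/2}$. Discard the holes in bad columns, of which there are at most $2m^\eta$. On the remaining holes, $y-\mu x$ is within $m^{3\eta}|\mu|$ of a constant modulo $m$, by the symmetric version of Lemma~\ref{lem:linear}. So they satisfy $\|(1-\sigma\mu)x-b'\|=O(m^{1-7\eta})$ for some constant $b'$. But $1-\sigma\mu\neq0$ since $|\mu|\geq2$, and these holes have distinct values of $x$. This is a contradiction.
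\end{proof}

\section{The structure of dense box packings}
\label{sec:boxes}

We now consider a packing of $\Z_m^d$, where $d\geq3$. Write $\mathbf e_1,\ldots,\mathbf e_d$ for the standard basis. A \emph{subtorus} is obtained by fixing some of the coordinates. An \emph{$i$-line} is a subtorus in which only $x_i$ varies, and an \emph{$(i,j)$-slice} is one in which only $x_i$ and $x_j$ vary. A line is \emph{good} if it contains exactly one hole, and a hole is \emph{regular} if all lines through it are good.

The \emph{excess} of a subtorus of dimension $r\geq1$ is its number of holes minus $m^{r-1}$. The excess is never negative, and it is additive when we partition a subtorus into parallel subtori.

Each $(i,j)$-slice carries a packing by $k_i\times k_j$ rectangles. For each slice with excess at most $\sqrt m$, we fix height functions once and for all. We write $\nu_{ij}$ and $\nu_{ji}$ for the slopes $\nu$ and $\mu$, taking $x=x_i$ and $y=x_j$. So $k_i$ divides $\nu_{ij}$.

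\begin{lemma}
\label{lem:parallel}
Consider a subtorus in three directions $i$, $j$ and $l$, and let $|\sigma|,|\tau|\leq m^{1-\theta}$. Suppose that the subtorus contains a dense $(i,j)$-slice with $\nu_{ij}=\sigma$, and at least $m^{1-\eta}$ dense $(i,l)$-slices with $\nu_{il}=\tau$. Then every dense $(i,j)$-slice of the subtorus has $\nu_{ij}=\sigma$.
\end{lemma}
\begin{proof}
Let the given $(i,j)$-slice be $x_l=z_0$, and let $x_l=z_1$ be any dense $(i,j)$-slice. At least $m^{1-\eta}-2m^\eta$ of the given $(i,l)$-slices $x_j=y$ meet both of these in good $i$-lines. Let $\pi_0(y)$ and $\pi_1(y)$ be the $i$th coordinates of the holes on these two lines. By Lemma~\ref{lem:linear}, modulo $m$ and up to errors of at most $m^{1-\theta+3\eta}$, we have that $\pi_0(y)-\sigma y$ is constant and that $\pi_1(y)-\pi_0(y)$ equals $\tau(z_1-z_0)$. So Lemma~\ref{lem:unique} applies to the slice $x_l=z_1$.
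\end{proof}

For the rest of this section we fix a constant $K\geq 1$, and an infinite sequence of values of $m$. For each of them we fix a packing of $\Z_m^d$ with excess at most $Km^{d-2}$. Implied constants may depend on $K$, and all statements are for sufficiently large $m$ in the sequence.

Consider the following two conditions on a cell $X$:
\begin{enumerate}
\item Every subtorus through $X$ of dimension $r\in\{2,3\}$ has excess at most $2^{d+1}Km^{r-2}$.
\item Every line through $X$ is good, and its hole is regular.
\end{enumerate}
At least half of all cells satisfy the first condition, by Markov's inequality. Only $O(m^{d-2})$ holes are not regular, so only $O(m^{d-1})$ cells fail the second. For a slice with bounded excess, \eqref{eqn:index} shows that $\nu_{ij}$ divides one of $O(1)$ integers close to $m$. An integer of this size has $m^{o(1)}$ divisors. So there are integers $n_{ij}$, for $i\neq j$, and a set $\Omega$ of $m^{d-o(1)}$ cells satisfying both conditions, such that every $(i,j)$-slice meeting $\Omega$ has $\nu_{ij}=n_{ij}$.

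Passing to a subsequence, we may assume that the limits
\[
\ell_{ij}=\lim_{m\rightarrow\infty}\frac{\log|n_{ij}|}{\log m}
\]
exist. We have $\ell_{ij}\geq0$ and $\ell_{ij}+\ell_{ji}=1$. Choose the constant $\theta$ so small that each of the numbers $\ell_{ij}$ and $\ell_{ij}+\ell_{jl}$ that is less than $1$ is less than $1-\theta$.

\begin{lemma}
\label{lem:product}
Let $i$, $j$ and $l$ be distinct. If $\ell_{ij}+\ell_{jl}<1$, then $n_{il}=-n_{ij}n_{jl}$.
\end{lemma}
\begin{proof}
For $X\in\Omega$, let $X+\xi_i\mathbf e_i$, $X+\xi_j\mathbf e_j$ and $X+\xi_l\mathbf e_l$ be the holes on the three lines through $X$ in these directions. Applying Lemma~\ref{lem:linear} to the $(i,j)$-slice and the $(j,l)$-slice through $X$ gives
\[
\|\xi_i+n_{ij}\xi_j\|=O(|n_{ij}|)\quad\text{and}\quad\|\xi_j+n_{jl}\xi_l\|=O(|n_{jl}|).
\]
Hence $\|\xi_i+\sigma\xi_l\|=O(|\sigma|)$, where $\sigma=-n_{ij}n_{jl}$. Note that $|\sigma|\leq m^{1-\theta}$.

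Some $l$-line contains $m^{1-o(1)}$ cells of $\Omega$. As $X$ runs over these cells, $X_i$ and $X_l+\xi_l$ are fixed. The holes $X+\xi_i\mathbf e_i$ lie on distinct good $i$-lines of a single $(i,l)$-slice, and on these holes $x_i-\sigma x_l$ is within $O(|\sigma|)$ of a constant modulo $m$. Lemma~\ref{lem:unique} shows that this slice has $\nu_{il}=\sigma$. The slice meets $\Omega$, so $n_{il}=\sigma$.
\end{proof}

\begin{lemma}
\label{lem:short}
Any three distinct directions can be named $i$, $j$ and $l$ so that $\ell_{ij}+\ell_{jl}<1$.
\end{lemma}
\begin{proof}
Suppose not. Then $\ell_{ij}\geq1-\ell_{jl}=\ell_{lj}$ for every naming, and so $\ell_{ij}=\ell_{lj}$ for every naming. Since $\ell_{ij}+\ell_{ji}=1$, all six exponents equal $1/2$.

Choose a subtorus $T$ in these three directions that contains $m^{3-o(1)}$ cells of $\Omega$. We work inside $T$ from now on. Its excess is $O(m)$, and $m^{1-o(1)}$ of its slices in each pair of directions meet $\Omega$. By Lemma~\ref{lem:parallel}, both slopes of every dense slice of $T$ are the corresponding integers $n_{ij}$. Name the directions so that $|n_{ij}|\leq|n_{il}|$. Let $w=\pm\lfloor m^{1/4}\rfloor$ have the same sign as $n_{ij}$.

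Call a line \emph{clean} if it is good, its hole is regular in $T$, and both slices containing it are dense. All but $O(m^{2-\eta})$ lines are clean. Any set of $o(m^2)$ parallel lines contains $o(m^2)$ holes. So, after a translation, we may assume that $0$ is a hole, and that all lines through the cells
\[
\varepsilon\mathbf e_l,\quad\varepsilon\mathbf e_l+\mathbf e_j\quad(\varepsilon=0,\pm1),\qquad c=w\mathbf e_i,\qquad c+\mathbf e_j
\]
are clean. Write $p_i$ and $p_l$ for the phases in directions $i$ and $l$.

By Lemma~\ref{lem:step}, the hole on the $i$-line through $\varepsilon\mathbf e_l$ has $x_i=\varepsilon n_{il}+O(m^\eta)$. By the same lemma, the cells $x$ of this line with $p_i(x)\neq p_i(x+\mathbf e_j)$ form an interval with ends
\[
\varepsilon n_{il}+O(m^\eta)\quad\text{and}\quad\varepsilon n_{il}+n_{ij}+O(m^\eta).
\]
This interval contains $w$ when $\varepsilon=0$. It does not contain $w$ when $\varepsilon=\pm1$, because $|n_{ij}|\leq|n_{il}|$. So
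\begin{equation}
\label{eqn:slip}
p_i(c)\neq p_i(c+\mathbf e_j),\quad\text{but}\quad p_i(c\pm\mathbf e_l)=p_i(c\pm\mathbf e_l+\mathbf e_j).
\end{equation}
Neither $c$ nor $c+\mathbf e_j$ is a hole, since the holes on their $i$-lines have $x_i=0$ and $x_i=n_{ij}+O(m^\eta)$.

By Lemma~\ref{lem:linear}, the hole on the $l$-line through $c$ has $x_l=n_{li}w+O(m^{3\eta}|n_{li}|)$. So it is at distance $m^{3/4+o(1)}$ from $c$. By Lemma~\ref{lem:step}, the cells $x$ of this line with $p_l(x)\neq p_l(x+\mathbf e_j)$ are within distance $m^{1/2+o(1)}$ of the hole. Hence $p_l(c)=p_l(c+\mathbf e_j)$. This means that the boxes containing $c$ and $c+\mathbf e_j$ occupy the same interval in direction $l$. As $k_l\geq2$, for one choice of sign these boxes contain $c\pm\mathbf e_l$ and $c\pm\mathbf e_l+\mathbf e_j$ respectively. Phases are constant on boxes, so this contradicts~\eqref{eqn:slip}.
\end{proof}

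\begin{lemma}
\label{lem:chain}
We may relabel the coordinates so that, for $2\leq j\leq d$,
\[
n_{1j}=-g_1g_2\cdots g_{j-1}\quad\text{and}\quad|n_{1j}|\leq m^{1-\theta},
\]
where each $g_i$ is a non-zero multiple of $k_i$.
\end{lemma}
\begin{proof}
Write $i\prec j$ when $\ell_{ij}=0$. This relation is antisymmetric, and it is transitive by Lemma~\ref{lem:product}. Give the label $1$ to a minimal element. Then for all $j\neq1$ we have $\ell_{j1}>0$. So $\ell_{1j}<1$, and $|n_{1j}|\leq m^{1-\theta}$.

By Lemmas~\ref{lem:product} and~\ref{lem:short}, any three directions have a cyclic order $(i,j,l)$ with $\ell_{ij}+\ell_{jl}+\ell_{li}=1$. So any two directions other than $1$ can be named $j$ and $l$ so that $\ell_{1j}+\ell_{jl}=1-\ell_{l1}<1$. Lemma~\ref{lem:product} then gives $n_{1l}=-n_{1j}n_{jl}$, and in particular $|n_{1j}|<|n_{1l}|$. Label the remaining directions so that $|n_{12}|<\cdots<|n_{1d}|$. The lemma follows with $g_i=-n_{i,i+1}$.
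\end{proof}

Lemma~\ref{lem:chain} concerns the slices that meet $\Omega$, which may be a small minority. To obtain an exact bound, we must transfer this information to a slice with at most average excess.

Let $J\subseteq\{2,\ldots,d\}$. A cell is \emph{$J$-typical} if, for every $j\in J$, the $(1,j)$-slice through it is dense and has $\nu_{1j}=n_{1j}$. The cells of $\Omega$ are $J$-typical for every $J$.

\begin{lemma}
\label{lem:transfer}
Let $Q$ be a subtorus in the directions $\{1\}\cup J$, and let $r\in J$. All but $O(m^{-\eta}|Q|)$ of the $J$-typical cells $X\in Q$ have the following property. For each $j\in J\setminus\{r\}$, every dense $(1,j)$-slice that meets the $r$-line through $X$ has $\nu_{1j}=n_{1j}$.
\end{lemma}
\begin{proof}
Fix $j$. At most $m^{-\eta}|Q|$ of the $J$-typical cells lie on $j$-lines containing fewer than $m^{1-\eta}$ such cells. For any other $J$-typical cell $X$, consider the subtorus through $X$ in the directions $1$, $j$ and $r$. It contains a dense $(1,j)$-slice with $\nu_{1j}=n_{1j}$, namely the one through $X$. It also contains at least $m^{1-\eta}$ dense $(1,r)$-slices with $\nu_{1r}=n_{1r}$, one through each $J$-typical cell on the $j$-line through $X$. Now apply Lemma~\ref{lem:parallel}.
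\end{proof}

\begin{theorem}
\label{thm:lower}
In the notation of Theorem~\ref{thm:boxes}, define $\kappa=\min\{a,(V-a)/(k-1)\}$. If $m$ is sufficiently large, then every packing of $\Z_m^d$ has excess at least $\kappa m^{d-2}$.
\end{theorem}
\begin{proof}
Suppose that there are counterexamples for infinitely many $m$. We apply the results above to this sequence, with $K=V$, and label the coordinates as in Lemma~\ref{lem:chain}.

Let $Q_1=\Z_m^d$. For $r=2,\ldots,d-1$ in turn, obtain $Q_r$ from $Q_{r-1}$ by fixing $x_r$ at a value that minimises the excess. Then $Q_r$ is a subtorus in the directions $\{1\}\cup J_r$, where $J_r=\{r+1,\ldots,d\}$, and its excess is less than $\kappa m^{d-r-1}$. Let $\rho_r$ be the proportion of cells of $Q_r$ that are $J_r$-typical. The size of $\Omega$ shows that $\rho_1\geq m^{-o(1)}$.

Choose $X\in Q_{r-1}$ uniformly at random, and let $X'$ be the cell of $Q_r$ on the $r$-line through $X$. Then $X'$ is uniform in $Q_r$. By Markov's inequality in $Q_r$, with probability $1-O(m^{-\eta})$ the $(1,j)$-slice through $X'$ is dense for all $j\in J_r$. So, by Lemma~\ref{lem:transfer}, the probability that $X$ is $J_{r-1}$-typical while $X'$ is not $J_r$-typical is $O(m^{-\eta})$. Hence $\rho_r\geq\rho_{r-1}-O(m^{-\eta})$, and it follows that $\rho_{d-1}>0$.

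So $Q_{d-1}$ is a $(1,d)$-slice with excess $e<\kappa$ and with $\nu_{1d}=n_{1d}$. By Lemma~\ref{lem:chain}, $k_1\cdots k_{d-1}$ divides $\nu_{1d}$. Since $k_d$ divides $\nu_{d1}$, we find that
\[
\gamma=m-1+\nu_{1d}\nu_{d1}\equiv a\bmod V.
\]
Therefore $\gamma\geq a$ or $\gamma\leq a-V$. By~\eqref{eqn:index}, either $e\geq a$ or $(k-1)e\geq V-a$. This contradicts $e<\kappa$.
\end{proof}

\section{An explicit construction of box packings}
\label{sec:construction}

The two operations used in this section go back to~\cite{Baumert}, in the case of cubes. We include the details for general boxes.

\begin{theorem}
\label{thm:construction}
In the notation of Theorem~\ref{thm:boxes}, we have $H\leq m^d/(m-a)$. If $a$ is divisible by both $k_1\cdots k_r$ and $k_{r+1}\cdots k_d$, where $1\leq r<d$, then $H\leq m^{d-1}+am^{d-2}$.
\end{theorem}
\begin{proof}
The first operation is \emph{pulling back}. Let $\phi$ be a homomorphism from one torus onto another that maps the box at the origin bijectively onto a box $B$. Given a packing by translates of $B$, place a box at every preimage of every corner. These boxes are disjoint, and the holes are exactly the preimages of the original holes.

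Write $m_0=m-a$, so $m_0\equiv1\bmod V$. Pack $\Z_{m_0}$ with intervals of length $V$, leaving one hole, and pull this packing back along
\begin{equation}
\label{eqn:hyperplane}
\phi(x)=x_1+k_1x_2+k_1k_2x_3+\cdots+k_1\cdots k_{d-1}x_d.
\end{equation}
We obtain a packing of $\Z_{m_0}^d$ with $m_0^{d-1}$ holes, one on each line.

The second operation is \emph{stretching}. In each direction, replace the coordinate value $0$ by $a+1$ consecutive copies of itself. The torus becomes $\Z_m^d$, and the $i$th side of each box now has length $k_i$ or $k_i+a$. As $k_i$ divides $a$, each stretched box can be cut into boxes. A hole with $n$ zero coordinates becomes $(a+1)^n$ holes. If we translate the packing at random before stretching, the expected number of holes is $m_0^{d-1}(m/m_0)^d=m^d/m_0$. This proves the first statement.

For the second statement, write $V_1=k_1\cdots k_r$ and $V_2=k_{r+1}\cdots k_d$. The construction above packs $\Z_{m_0}^2$ with $V_1\times V_2$ rectangles, leaving one hole in each row and column. Translate it so that the origin is not a hole. Since $V_1$ and $V_2$ divide $a$, we may stretch it to a packing of $\Z_m^2$ with $m_0+2a=m+a$ holes. Now pull back along the map $\Z_m^d\rightarrow\Z_m^2$ that applies the analogue of~\eqref{eqn:hyperplane} to the first $r$ coordinates and to the last $d-r$ coordinates separately. The result has $(m+a)m^{d-2}$ holes.
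\end{proof}

When $a\leq V/k$ we have $\kappa=a$. So Theorems~\ref{thm:lower} and~\ref{thm:construction} together prove Theorem~\ref{thm:boxes}, and hence Theorem~\ref{thm:main}.

\section{More structure theory}
\label{sec:more}

The holes of the packing given by~\eqref{eqn:hyperplane} lie on a hyperplane in which each coefficient divides the next. We finish by showing that every nearly optimal packing has this form approximately. This holds for all values of $a$, and may be seen as a stability counterpart to the classification in~\cite{BHN09}.

\begin{theorem}
\label{thm:stability}
Fix the box, and constants $K\geq1$ and $\varepsilon>0$. Let $m$ be sufficiently large, with $m\equiv1\bmod k_i$ for all $i$. Suppose that a packing of $\Z_m^d$ has at most $m^{d-1}+Km^{d-2}$ holes. Then, after relabelling the coordinates, there are non-zero integers $g_1,\ldots,g_{d-1}$ and an integer $b$ such that $k_i$ divides $g_i$, $|g_1\cdots g_{d-1}|\leq\varepsilon m$, and all but at most $\varepsilon m^{d-1}$ holes satisfy
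\[
\|x_1+g_1x_2+g_1g_2x_3+\cdots+g_1\cdots g_{d-1}x_d-b\|\leq\varepsilon m.
\]
\end{theorem}
\begin{proof}
Suppose that there is an infinite sequence of counterexamples, and take $g_1,\ldots,g_{d-1}$ from Lemma~\ref{lem:chain}. Let $J=\{2,\ldots,d\}$, and let $\rho\geq m^{-o(1)}$ be the proportion of cells that are $J$-typical.

Choose cells $X$ and $Y$ independently and uniformly at random. Set $X^{(1)}=X$, and for $r=2,\ldots,d$ obtain $X^{(r)}$ from $X^{(r-1)}$ by changing the $r$th coordinate to $Y_r$. Each $X^{(r)}$ is uniform, and $X^{(d)}$ lies on the $1$-line through $Y$. The cells $X^{(r-1)}$ and $X^{(r)}$ lie in the same $(1,r)$-slice. So, by Lemma~\ref{lem:transfer} and Markov's inequality, the probability that $X^{(r-1)}$ is $J$-typical while $X^{(r)}$ is not is $O(m^{-\eta})$. Being $J$-typical does not depend on the first coordinate. Summing over $r$ therefore gives $\rho(1-\rho)=O(m^{-\eta})$, and so $\rho=1-o(1)$.

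Hence, with probability $1-o(1)$, every $X^{(r)}$ is $J$-typical and lies on a good $1$-line. Define $\psi(x)=x_1-\sum_{j=2}^dn_{1j}x_j$. By Lemma~\ref{lem:linear}, the values of $\psi$ at the holes on consecutive lines in this sequence then differ by at most $m^{1-\theta+3\eta}$ modulo $m$. Fixing a suitable $X$, we see that $\psi$ is within $o(m)$ of a constant at the holes of all but $o(m^{d-1})$ of the good $1$-lines. Only $O(m^{d-2})$ holes lie on $1$-lines that are not good. So our packings are not counterexamples when $m$ is large, and the theorem follows.
\end{proof}

\end{document}
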